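\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Sharp minimax rates for classification under general conditional shift: margins and weakly separated classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under general conditional shift (GCS), the class-conditional densities of a labelled source and an unlabelled target differ by a common unknown factor. With $n$ source and $m$ target observations, Lang and Liu bounded the excess risk by $n^{-1/(2+\rho)}\log^2n+m^{-1/2}$. Here $\rho$ measures the complexity of a composite smoothness class, and the constant depends on the separation $\lambda$ between the classes. For fixed $\lambda$ and every margin exponent $\alpha\ge0$, we show that the minimax rate is $n^{-(1+\alpha)/(2+\alpha+\rho)}+m^{-(1+\alpha)/2}$, with no logarithm and no restriction on $(n,m)$. We then determine how the rate depends on $\lambda$, for composite classes when $m\ge n$ and for H\"older classes at all sample sizes, with at most logarithmic gaps. The unknown factor has a polynomial cost: when $m\ge n$, learning breaks down near $\lambda=n^{-1/(2\vee\rho)}$, although for $\rho\ne2$ it is still possible there under label shift. One classifier, built on a debiased estimator of the target class proportions, gives all the upper bounds without knowing the shift, the margin or the separation.
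\end{abstract}

\section{Introduction}

A classifier fitted to one population is often needed for another in which no labels have been collected. This requires a link between the two populations. Label shift, the usual link, keeps the law of the features within each class fixed. Lang and Liu \cite{LL} relaxed it and showed that the target Bayes rule can still be learned at nearly the ordinary nonparametric rate. This paper finds the exact rate in their model, extends it to margin conditions, and identifies when the relaxation has a statistical cost.

\subsection{Problem statement}

Let $P$ and $Q$ be the source and target laws of $(X,Y)\in[0,1]^d\times[k]$, where $[k]=\{1,\dots,k\}$ and $k\ge2$. We observe independent samples
\[
(X_1,Y_1),\dots,(X_n,Y_n)\stackrel{iid}{\sim}P,\qquad X_1^Q,\dots,X_m^Q\stackrel{iid}{\sim}Q_X,
\]
with $n\ge2$ and $m\ge1$. The excess risk of a classifier $f$ is $\mathcal E_Q(f)=Q\{Y\ne f(X)\}-\inf_{f'}Q\{Y\ne f'(X)\}$.

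\begin{assumption}[GCS]\label{a:gcs}
There is a function $h\ge0$ such that, for each $l\in[k]$, $h(x)P(dx\mid Y=l)$ is a probability measure and equals $Q(dx\mid Y=l)$.
\end{assumption}

Label shift is the case $h\equiv1$. We treat $h$ as unknown and assume no smoothness for it.

Suppose that the source logits lie in a composite smoothness class with regression rate $\gamma=n^{-1/(2+\rho)}$. Theorems 3 and 4 of \cite{LL} give the upper bound $\gamma\log^2n+m^{-1/2}$ and the lower bound $\gamma+m^{-1/2}$. The upper bound requires $m$ to grow polynomially with $n$. Its constant depends in an unspecified way on an eigenvalue that measures class separation. We write $\lambda$ for a lower bound on that eigenvalue.

\subsection{Our contributions}

\begin{enumerate}
\item For fixed $\lambda$, any $k\ge2$, any margin exponent $\alpha\ge0$ and all $n,m$, the minimax excess risk is of order
\[
n^{-\frac{1+\alpha}{2+\alpha+\rho}}+m^{-\frac{1+\alpha}2}.
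\]
The case $\alpha=0$ removes the logarithm and the sample size restriction from \cite{LL}. For $\alpha>0$ both terms improve polynomially.

\item We allow $\lambda$ to vanish. If $k\ge3$ or $\alpha=0$, the rate is
\begin{equation}\label{e:intro}
n^{-\frac{1+\alpha}{2+\alpha+\rho}}+\left[1\wedge\left\{\frac1{\sqrt{\lambda m}}+\frac{n^{-1/2}+n^{-1/\rho}+(nm)^{-1/(2+\rho)}}{\lambda}\right\}\right]^{1+\alpha}.
\end{equation}
We prove this for composite classes when $m\ge n$ or $\rho\le2/3$, and for H\"older classes at all sample sizes. It is exact for $\rho<2$. For $\rho\ge2$ it holds up to a logarithm in the term $n^{-1/\rho}$.

\item The case $k=2$, $\alpha>0$ has a different rate. Under the same conditions we determine it outside a polylogarithmic window above the value of $\lambda$ at which learning breaks down.

\item Formula \eqref{e:intro} does not extend to all composite classes when $m<n$. Two classes with the same $\rho$ can have polynomially different rates. For $\rho\ge1$, our general upper bound has the best exponents that can be stated in terms of $\rho$ alone.
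\end{enumerate}

\subsection{Related works}

The closest work is \cite{LL}, whose model and plug-in form we keep. GCS coincides with the invariant density ratio assumption of Tasche \cite{T14,T17}, who studied the population likelihood equation for the class proportions. Under label shift that equation underlies the method of Saerens et al.\ \cite{SLD}, and Vaz et al.\ \cite{VIS} obtained minimax rates for the proportions of separated classes. Maity et al.\ \cite{MSB} found the classification rate $(\gamma+m^{-1/2})^{1+\alpha}$ under label shift, for two well separated classes with H\"older densities and a strong density condition. We allow arbitrary feature distributions. In that setting, and without any shift, the exponent $(1+\alpha)/(2+\alpha+\rho)$ is due to Audibert and Tsybakov \cite{AT}. Zhang et al.\ \cite{ZSZ} established it for compositions.

We use several known ideas. The first-stage estimator is a multiscale form of the minimum distance method of Yatracos \cite{Y}. The correction step uses minimax balancing weights \cite{HMZ,HW,K}, analysed by duality as in Donoho \cite{D} and by a leave-one-out leverage argument as in Forster and Warmuth \cite{FW}. The lower bounds use the embedding of Schmidt-Hieber \cite{SH}, mixtures with shared random signs as in Robins et al.\ \cite{R}, and the moment matching method of Wu and Yang \cite{WY}.

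\subsection{Organization}

Section \ref{s:set} specifies the model and Section \ref{s:method} constructs the classifier. Section \ref{s:theory} states the results, and Section \ref{s:disc} lists what remains open. The proofs of the theorems are in the supplementary material at the end.

\section{Identifiability and nonparametric classification}\label{s:set}

\subsection{Notation}

Let $\Pi$ be the probability simplex in $\mathbb R^k$, $e_1,\dots,e_k$ the standard basis, $\one$ the vector of ones and $\|\cdot\|$ the Euclidean norm. The label distributions are $\pi_P,\pi_Q\in\Pi$. The conditional label distributions are $\eta(x)=\eta_P(x)$ and $\eta_Q(x)$. Put $r_l=\eta_l/\pi_{P,l}$, which is the density of $P(dx\mid Y=l)$ with respect to $P_X$. For a function $f$ of $x$, we write $Pf$ and $Qf$ for its means and $\hat Qf=m^{-1}\sum_jf(X_j^Q)$.

Constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on $k$ and on the quantities $\cG,\tilde c,\alpha,C_0$ introduced below. Unless stated otherwise, they do not depend on $n$, $m$ or $\lambda$. For a random variable $T\ge0$ we write
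\[
T\preceq a\quad\text{if}\quad \Pr(T>Cx^Ca)\le Ce^{-x}\ \text{ for all }x\ge1 .
\]
This relation is preserved by sums, products and fixed powers, and it implies $\E T\lesssim a$.

\subsection{Identifiability}

In our setting all $r_l$ are bounded above and away from zero. The eigenvalue called $c_\lambda$ in \cite{LL} is
\[
\lambda_*=\lambda_{\min}\Big(Q\big[(r_l-r_k)(r_j-r_k)/(\one^\top r)^2\big]\Big)_{l,j<k}.
\]
Since $u^\top r=\sum_{l<k}u_l(r_l-r_k)$ whenever $\one^\top u=0$,
\begin{equation}\label{e:sep}
\lambda_*\asymp\min\{Q(u^\top r)^2:\ \one^\top u=0,\ \|u\|=1\}.
\end{equation}
The following fact is known; see \cite{T14} and \cite[Lemma 1]{LL}.

\begin{lemma}\label{l:id}
Let $Q_X\ll P_X$. A vector $\pi\in\Pi$ is the label distribution of a GCS target with marginal $Q_X$ if and only if
\begin{equation}\label{e:score}
Q\{r/(\pi^\top r)\}=\one .
\end{equation}
In that case $\eta_{Q,l}=\pi_lr_l/(\pi^\top r)$. If $\lambda_*>0$, there is at most one solution.
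\end{lemma}

Indeed, GCS forces $h=(dQ_X/dP_X)/(\pi^\top r)$, and \eqref{e:score} says that $P(hr_l)=1$ for all $l$. Uniqueness follows from \eqref{e:sep} and the identity
\begin{equation}\label{e:mono}
u^\top\Big(\frac r{\pi^\top r}-\frac r{\pi_Q^\top r}\Big)=\frac{(u^\top r)^2}{(\pi^\top r)(\pi_Q^\top r)},\qquad u=\pi_Q-\pi .
\end{equation}

\subsection{Nonparametric setting for classification}

Let $s$ be the largest integer strictly below $\beta$. The $\beta$-H\"older norm of a function is the sum of the sup norms of its derivatives of order at most $s$ and the $(\beta-s)$-H\"older seminorms of those of order $s$.

\begin{definition}[Composite smoothness class \cite{SH}]
The class $\cG=\cG(q,\theta,\mathbf k,\tilde{\mathbf k},M)$ consists of the functions $g_q\circ\dots\circ g_0$ on $[0,1]^d$ such that $g_i:[a_i,b_i]^{k_i}\to[a_{i+1},b_{i+1}]^{k_{i+1}}$ for some $|a_i|,|b_i|\le M$, with $k_0=d$ and $k_{q+1}=1$, and each component of $g_i$ depends on at most $\tilde k_i\le k_i$ variables and has $\theta_i$-H\"older norm at most $M$.
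\end{definition}

Set
\[
\tilde\theta_i=\theta_i\prod_{j>i}(\theta_j\wedge1),\qquad \rho=\max_i\tilde k_i/\tilde\theta_i,\qquad\gamma=n^{-1/(2+\rho)},\qquad H=n\gamma^2=\gamma^{-\rho},
\]
and let $i^\star$ attain the maximum. Then $\gamma$ is the rate $\gamma_{n_P}$ of \cite{LL}. We call $q=0$, $\tilde k_0=d$ the \emph{H\"older case}; there $\rho=d/\theta_0$.

Let $\cF$ be the set of vectors $(e^{\phi_l}/\sum_je^{\phi_j})_{l\in[k]}$ with $\phi_1,\dots,\phi_{k-1}\in\cG$ and $\phi_k=0$. Their coordinates are at least $c_*=e^{-2M}/k$. Let $\Delta(x)$ be the difference between the two largest coordinates of $\eta_Q(x)$.

\begin{assumption}\label{a:np}
(i) Assumption \ref{a:gcs} holds. (ii) $\eta\in\cF$. (iii) $dQ_X/dP_X\le\tilde c$. (iv) $\lambda_*\ge\lambda>0$. (v) $Q_X(\Delta\le t)\le C_0t^\alpha$ for all $t>0$, where $\alpha\ge0$ and $C_0\ge1$.
\end{assumption}

Condition (v) is empty for $\alpha=0$, which is the setting of \cite{LL}. Let $\cP(\lambda,\alpha)$ be the class of pairs satisfying Assumption \ref{a:np}, and define the minimax risk
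\[
\cR=\inf_{\tilde f}\sup_{(P,Q)\in\cP(\lambda,\alpha)}\E\,\mathcal E_Q(\tilde f).
\]

\section{Classification with debiased transfer learning}\label{s:method}

Split the source indices into $I_1$ and $I_2$, of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. The procedure uses $\cG$, but not $h$, $\tilde c$, $\lambda$, $\alpha$ or $C_0$.

\subsection{Multiscale estimator for $\eta_P$}

To exploit a margin at an unknown threshold, we need large errors to be rarer than an $L^2$ bound would guarantee. For $t\in\{1,2^{-1},2^{-2},\dots\}$, let $\mathcal N_t$ be a minimal $t/8$-net of $\cF$ in sup norm, and let
\[
\mathcal A_t=\big\{\{x:f_l(x)-f'_l(x)>t/2\}:\ f,f'\in\mathcal N_t,\ l\in[k]\big\}.
\]
Let $N_A$ be the number of $i\in I_1$ with $X_i\in A$. Define
\[
D(f)=\sup_t\max_{A\in\mathcal A_t,\,l\in[k]}t^{1+\rho}\bigg[\Big|\sum_{i\in I_1:X_i\in A}\{1(Y_i=l)-f_l(X_i)\}\Big|-\frac{tN_A}{16}\bigg]_+ .
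\]
The estimator $\hat\eta$ minimizes $D$ over a finite $1/n$-net contained in $\cF$. Let $\hat p_l$ be the larger of $c_*$ and the frequency of label $l$ in $I_1$.

\subsection{Debiased pseudo-likelihood estimator of $\pi_Q$}

Substituting $\hat\eta$ into \eqref{e:score} can leave a bias of order $\gamma$, which is multiplied by $1/\lambda$ when the equation is solved. We correct this bias with the labels in $I_2$. For $y\in[c_*,1]^k$, with coordinatewise division, let
\[
\Psi_\pi(y)=\frac{y/\hat p}{\pi^\top(y/\hat p)},
\]
and let $W_\pi(x)$ be the Jacobian matrix of $\Psi_\pi$ at $\hat\eta(x)$. For $\eta'\in\cF$ put
\[
\Gamma(\eta')=1+D(\eta')+\frac{\hat Q\|\eta'-\hat\eta\|}{\gamma+1/m}.
\]
Let $\cK$ consist of all coordinates of the functions $W_\pi(\eta'-\hat\eta)/\Gamma(\eta')$, for $\pi\in\Pi$ and $\eta'\in\cF$. These are the possible first-order errors, discounted when $\eta'$ is implausible. Choose weights $\hat\omega\in\mathbb R^{I_2}$ attaining
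\begin{equation}\label{e:U}
U=\min_\omega\Big\{\sup_{f\in\cK}\Big|\hat Qf-\sum_{i\in I_2}\omega_if(X_i)\Big|+\|\omega\|\Big\}.
\end{equation}
They do not involve the labels in $I_2$. The corrected score is
\[
\hat S(\pi)=\hat Q\Psi_\pi(\hat\eta)+\sum_{i\in I_2}\hat\omega_iW_\pi(X_i)\{e_{Y_i}-\hat\eta(X_i)\}.
\]
Let $\hat\pi\in\Pi$ satisfy
\begin{equation}\label{e:vi}
(\pi-\hat\pi)^\top\hat S(\hat\pi)\le0\quad\text{for all }\pi\in\Pi .
\end{equation}
Such a point exists by Brouwer's theorem, applied to the projection of $\pi+\hat S(\pi)$ onto $\Pi$. All selections are taken to be measurable.

\subsection{The proposed classifier}

Following Lemma \ref{l:id}, we set
\[
\hat f(x)=\operatorname*{argmax}_{l\in[k]}\ \hat\pi_l\hat\eta_l(x)/\hat p_l .
\]

\section{Convergence rates}\label{s:theory}

Let $a_n=n^{-1/(2\vee\rho)}$ if $\rho\ne2$, and $a_n=n^{-1/2}\log n$ if $\rho=2$. Let $L_n=\log n$ if $\rho\in\{1,2\}$, and $L_n=1$ otherwise. The accuracy with which the score can be estimated is described by
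\begin{align*}
A^-&=n^{-1/2}+(n\log n)^{-1/\rho}+(nm)^{-1/(2+\rho)},\\
A^+&=a_n+\begin{cases}(nm)^{-1/(2+\rho)}&\text{in the H\"older case},\\ \gamma\min\{1,L_n(H/m)^{1/(2\vee\rho)}\}&\text{otherwise}.\end{cases}
\end{align*}
Comparing exponents gives
\begin{equation}\label{e:A}
\gamma^2+n^{-1/2}\lesssim a_n\le A^+\lesssim\gamma,\qquad\text{and}\qquad A^+\lesssim a_n\ \text{ if }m\ge n.
\end{equation}
Finally, put
\[
\delta(A)=1\wedge\Big\{\frac1{\sqrt{\lambda m}}+\frac A\lambda\Big\},\qquad\psi_n=n^{-\frac{1+\alpha}{2+\alpha+\rho}}.
\]

\subsection{Concentration bounds for $\hat\eta$ and $\hat\pi$}

\begin{theorem}\label{t:eta}
If $\eta\in\cF$, there is a random variable $Z\preceq1$ such that
\[
P_X(\|\hat\eta-\eta\|>t)\le Z(\gamma/t)^{2+\rho}\quad\text{for all }t>0 .
\]
In particular, $P\|\hat\eta-\eta\|^2\preceq\gamma^2$.
\end{theorem}

\begin{theorem}\label{t:pi}
Under Assumption \ref{a:np}(i)--(iv), $\|\hat\pi-\pi_Q\|\preceq\delta(A^+)$.
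\end{theorem}

For fixed $\lambda$ and $\rho<2$, Theorem \ref{t:pi} gives the parametric rate $n^{-1/2}+m^{-1/2}$. The bound in \cite[Theorem 2]{LL} is $\gamma\log^2n+m^{-1/2}$.

\subsection{Minimax optimality of the proposed classifier}

\begin{theorem}\label{t:up}
Under Assumption \ref{a:np}, $\mathcal E_Q(\hat f)\preceq\psi_n+\delta(A^+)^{1+\alpha}$.
\end{theorem}

The lower bounds require the class to be rich enough. The dimension condition below is the one in \cite[Theorem 4]{LL}.

\begin{assumption}\label{a:low}
We have $\tilde k_{i^\star}\le k_i$ for all $i<i^\star$, and $\tilde c\ge4$. The constants $M$ and $C_0$ are sufficiently large, and $\lambda\le\lambda_0$ for a sufficiently small constant $\lambda_0$.
\end{assumption}

\begin{theorem}\label{t:low}
Under Assumption \ref{a:low},
\[
\inf_{\tilde\pi}\sup_{\cP(\lambda,\alpha)}\E\|\tilde\pi-\pi_Q\|\gtrsim\delta(A^-).
\]
If in addition $k\ge3$ or $\alpha=0$, then $\cR\gtrsim\psi_n+\delta(A^-)^{1+\alpha}$.
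\end{theorem}

With only two classes, weak separation and a margin condition together leave little mass near the decision boundary. Errors in $\hat\pi$ then matter less. Define
\[
\Phi(A)=\min\big\{(\lambda m)^{-\frac{1+\alpha}2},\,m^{-\frac{1+\alpha}{2+\alpha}}\big\}+\min\big\{(A/\lambda)^{1+\alpha},\,A\big\}.
\]

\begin{theorem}\label{t:bin}
Let $k=2$ and $\alpha>0$. Under Assumption \ref{a:np},
\[
\E\,\mathcal E_Q(\hat f)\lesssim\psi_n+\Phi(A^+)+\exp\{-c\,\delta(A^+)^{-c}\}.
\]
Under Assumption \ref{a:low}, $\cR\gtrsim\psi_n+\Phi(A^-)$, and $\cR\gtrsim1$ if $\delta(A^-)=1$.
\end{theorem}

Since $\psi_n\ge1/n$, the exponential term can be dropped when $\delta(A^+)\le(\log n)^{-C}$.

\begin{coro}\label{c:main}
Suppose that Assumption \ref{a:low} holds.
\begin{enumerate}
\item[(a)] For all $k\ge2$, $\alpha\ge0$, $n\ge2$ and $m\ge1$, with constants depending also on $\lambda$,
\[
\cR\asymp n^{-\frac{1+\alpha}{2+\alpha+\rho}}+m^{-\frac{1+\alpha}2}.
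\]
\item[(b)] Let $k\ge3$ or $\alpha=0$. Suppose that $m\ge n$, or $\rho\le2/3$, or the H\"older case holds. If $\rho<2$, then uniformly in $n$, $m$ and $\lambda$,
\[
\cR\asymp\psi_n+\delta(A^-)^{1+\alpha}.
\]
If $\rho\ge2$, the same bounds hold with $A^-$ multiplied in the upper bound by $\log n$ for $\rho=2$, and by $(\log n)^{1/\rho}$ for $\rho>2$.
\end{enumerate}
The classifier $\hat f$ attains all these upper bounds.
\end{coro}

Outside these cases, the gap between $A^-$ and $A^+$ reflects a real difference between function classes.

\begin{theorem}\label{t:two}
Let $\rho\ge1$, $\epsilon>0$, and $k\ge3$ or $\alpha=0$. There is a composite class with $q=1$ and exponent $\rho$ for which, under Assumption \ref{a:low} and for all $m\le n$,
\[
\cR\gtrsim\psi_n+\delta(n^{-\epsilon}A^+)^{1+\alpha}.
\]
\end{theorem}

For example, take $\alpha=0$, $\rho=4$, $m\asymp n^{1/2}$ and $\lambda=n^{-1/6}$. The minimax risk is of order $n^{-1/12}$ in the H\"older case. It is at least of order $n^{-\epsilon}$ for the class in Theorem \ref{t:two}.

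\begin{remark}
The terms $\psi_n$ and $(\lambda m)^{-1/2}$ in the lower bounds come from pairs with $h\equiv1$. Thus for fixed $\lambda$, GCS and label shift have the same classification rate. Taking $\lambda\le1/m$ shows that the minimax risk does not tend to zero if the class-conditional laws are only assumed linearly independent. Corollary 1 of \cite{LL} should therefore be read with $c_\lambda$ bounded below.
\end{remark}

\begin{remark}
For small $\lambda$, GCS is strictly harder than label shift. Let $k=2$, $\alpha=0$, $m\ge n$ and $\gamma^2\ll\lambda\le A^-$, a polynomially wide range when $\rho\ne2$. Theorem \ref{t:low} gives $\cR\gtrsim1$. Now suppose $h\equiv1$, and put $s^2=\operatorname{Var}_P(\eta_1)\gtrsim\lambda$. By Theorem \ref{t:eta}, $\hat\eta_1-\hat p_1$ is within $o_p(s)$ of $\eta_1-\pi_{P,1}$ in $L^2(P_X)$. So it has norm of order $s$, and its two class means differ by order $s^2$. Its target mean is the $\pi_Q$-mixture of those class means. Estimating the three means from $I_2$ and the target sample, as in \cite{VIS}, recovers $\pi_Q$ with error $O_p\{(\lambda n)^{-1/2}\}=o_p(1)$. The resulting plug-in classifier is consistent.
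\end{remark}

\section{Discussion}\label{s:disc}

For fixed separation, Corollary \ref{c:main}(a) settles the minimax rate under GCS. For vanishing separation, three gaps remain. The bounds differ by a logarithm when $\rho\ge2$. The binary transition in Theorem \ref{t:bin} is located only up to a polylogarithmic factor. For a general composite class with $\rho>2/3$ and $m<n$, we bracket the rate without determining it, and Theorem \ref{t:two} shows that a full answer must use more of the architecture than $\rho$.

Our procedure needs $\cG$ and searches over nets, so it is not computationally efficient. We do not know whether the network likelihood estimator of \cite{LL} can replace $\hat\eta$.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary material}

\section{Auxiliary lemmas}

\begin{lemma}\label{l:class}
(i) The sup-norm entropy of $\cF$ at scale $\epsilon\le1$ is at most $C\epsilon^{-\rho}$.

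(ii) Under Assumption \ref{a:low}, for each $K\ge1$ there are distinct points $x_1,\dots,x_K$ and $z_1,\dots,z_{2k+1}$ with the following property. Any values bounded in modulus by $K^{-1/\rho}$ at the $x_j$, and by $2k$ at the $z_j$, are interpolated by a function in $\cG$.
\end{lemma}

\begin{proof}
(i) By Whitney's extension theorem, each component of layer $i$ extends to $[-M,M]^{\tilde k_i}$ with H\"older norm at most $C$. By the Kolmogorov--Tikhomirov bound, this H\"older ball has entropy at most $C\epsilon_i^{-\tilde k_i/\theta_i}$ at scale $\epsilon_i$ \cite[Theorem 2.7.1]{VW}. Clip all layers to $[-M,M]$. Layer $j$ is $(\theta_j\wedge1)$-H\"older, so an error $\epsilon_i$ in layer $i$ changes the output by at most $C\epsilon_i^{\tilde\theta_i/\theta_i}$. Take $\epsilon_i=c\epsilon^{\theta_i/\tilde\theta_i}$. The claim follows because there are finitely many choices of active variables and the softmax map is Lipschitz.

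(ii) Let $t=\tilde k_{i^\star}$ and $B=\tilde\theta_{i^\star}/\theta_{i^\star}$. The layers before $i^\star$ copy the first $t$ coordinates. In those coordinates, place the $x_j$ on a grid of spacing $\asymp K^{-1/t}$ in $[0,1/2]^t$, and the $z_j$ at fixed points of $[3/4,1]^t$. In layer $i^\star$, put disjoint smooth bumps at these points, with height $\operatorname{sgn}(u)|u|^{1/B}$ where the value $u$ is required. The heights on the grid are at most $K^{-\theta_{i^\star}/t}$, so the H\"older norm is bounded uniformly in $K$. Each later layer $j$ applies $y\mapsto\operatorname{sgn}(y)|y|^{\theta_j\wedge1}$. Unused components are zero.
\end{proof}

\begin{lemma}\label{l:chain}
Let $\mathcal C$ be a class of functions bounded by $C$, with sup-norm entropy at most $C\epsilon^{-\rho}$ and $L^2(\nu)$ norms at most $\sigma$. Let $\hat\nu$ be the empirical law of $s$ independent draws from $\nu$, and let $J=\lceil\rho^{-1}\log_2s\rceil$. Then
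\[
\sup_{f\in\mathcal C}|(\hat\nu-\nu)f|\preceq s^{-1/\rho}+\sum_{j=0}^J\Big\{(2^{-j}\wedge\sigma)\frac{2^{j\rho/2}}{\sqrt s}+\frac{2^{j(\rho-1)}}s\Big\}.
\]
For $s\ge2$, the right side is at most $Ca_s$.
\end{lemma}

\begin{proof}
Let $f_j$ approximate $f$ in a $2^{-j}$-net contained in $\mathcal C$, and put $f_{-1}=0$. There are at most $\exp(C2^{j\rho})$ differences $f_j-f_{j-1}$. Each has sup norm at most $C2^{-j}$ and $L^2$ norm at most $C(2^{-j}\wedge\sigma)$. Apply Bernstein's inequality to each with failure probability $2\exp\{-(C+x)2^{j\rho}\}$, and take a union bound. The remainder $f-f_J$ contributes at most $2^{1-J}$. For the last claim, both summands are at most $C2^{j(\rho/2-1)}s^{-1/2}$, since $2^{j\rho}\lesssim s$.
\end{proof}

\section{Proof of Theorem \ref{t:eta}}

Fix $t$, $A$ and $l$, and condition on the covariates. By Hoeffding's inequality, the absolute sum in the definition of $D(\eta)$ exceeds $s+tN_A/16$ with probability at most
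\[
2\exp\{-2(s+tN_A/16)^2/N_A\}\le2e^{-st/2}.
\]
Take $s=xt^{-1-\rho}$. Since $|\mathcal A_t|\le\exp(Ct^{-\rho})$, a union bound over $A$, $l$ and dyadic $t$ gives $D(\eta)\preceq1$.

Next, $\E e^{-N_A}\le e^{-n_1P_X(A)/2}$, so $\Pr\{n_1P_X(A)/2-N_A>s\}\le e^{-s}$. The same union bound with $s=xt^{-\rho}$ gives a variable $Z_1\preceq1$ such that
\begin{equation}\label{e:count}
n_1P_X(A)\le2N_A+Z_1t^{-\rho}\quad\text{for all dyadic }t\text{ and }A\in\mathcal A_t .
\end{equation}

Let $\eta'\in\cF$. Choose $f,f'\in\mathcal N_t$ within $t/8$ of $\eta'$ and $\eta$, respectively, and put $A=\{f_l-f'_l>t/2\}$. Then
\[
\{\eta'_l-\eta_l>t\}\subset A\subset\{\eta'_l-\eta_l>t/4\}.
\]
It follows that
\[
\frac{tN_A}4\le\sum_{i\in I_1:X_i\in A}(\eta'_l-\eta_l)(X_i)\le\frac{tN_A}8+t^{-1-\rho}\{D(\eta')+D(\eta)\}.
\]
Insert the resulting bound on $N_A$ into \eqref{e:count}, and repeat for the other sign and the other coordinates. With $Z_0=1+Z_1+D(\eta)\preceq1$, we obtain
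\begin{equation}\label{e:weak}
P_X(\|\eta'-\eta\|>t)\le C\{Z_0+D(\eta')\}(\gamma/t)^{2+\rho}\qquad(\eta'\in\cF,\ t>0).
\end{equation}
Here the passage from dyadic to general $t$ only changes $C$. Integrating over $t>\gamma$ gives
\begin{equation}\label{e:l2}
P\|\eta'-\eta\|^2\le C\{Z_0+D(\eta')\}\gamma^2.
\end{equation}
Finally, $D$ is $n$-Lipschitz in sup norm, so $D(\hat\eta)\le D(\eta)+1\le Z_0$. Take $\eta'=\hat\eta$. \qed

\section{The balancing criterion}

\begin{lemma}\label{l:U}
Under Assumption \ref{a:np}(ii)--(iii), the value in \eqref{e:U} satisfies $U\preceq A^++1/m$.
\end{lemma}

\begin{proof}[Proof for a general composite class]
Taking $\omega=0$ and using the last term of $\Gamma$ gives $U\lesssim\gamma+1/m$. It remains to prove, for $m\ge H$, that
\begin{equation}\label{e:goal}
U\preceq a_n+L_n\gamma(H/m)^{1/(2\vee\rho)}+1/m.
\end{equation}
Condition on the data in $I_1$. Let $\cK_0\supset\cK$ consist of the coordinates of $sW_\pi(\eta'-\hat\eta)$ with $0\le s\le\{1+D(\eta')\}^{-1}$. This class is now fixed. Its members are Lipschitz in $(s,\pi,\eta')$, so its entropy is at most $C\epsilon^{-\rho}$. By \eqref{e:l2} and $Q_X\le\tilde cP_X$, their $L^2(Q_X)$ norms are at most $CZ_0\gamma$.

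Take $\omega_i=n_2^{-1}(dQ_X/dP_X)(X_i)$, so that $\|\omega\|\lesssim n^{-1/2}$. Lemma \ref{l:chain}, applied to $(dQ_X/dP_X)\cK_0$, gives
\[
\sup_{f\in\cK_0}\Big|\sum_i\omega_if(X_i)-Qf\Big|\preceq a_n.
\]
If $m\ge n$, it also gives $\sup_{\cK_0}|(\hat Q-Q)f|\preceq a_m\lesssim a_n$.

If $H\le m<n$, apply Lemma \ref{l:chain} to $\hat Q$ with $\sigma=CZ_0\gamma$. The levels with $2^{j\rho}\le H$ contribute at most a constant times
\[
Z_0\gamma\sqrt{H/m}+1/m+L_n\gamma H/m.
\]
The other levels contribute at most
\[
\frac C{\sqrt m}\sum_{H<2^{j\rho}\lesssim m}2^{j(\rho/2-1)}\lesssim L_n\gamma(H/m)^{1/(2\vee\rho)}.
\]
Since $m^{-1/\rho}=\gamma(H/m)^{1/\rho}$, this proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof in the H\"older case]
Write $\beta=\theta_0$, and let $\mathcal B$ be the unit $\beta$-H\"older ball. All source sums in this proof run over $I_2$.

\emph{Step 1: duality.} H\"older norms are stable under products and under composition with smooth maps, so $\cK\subset C\mathcal B$. The set $\mathcal B$ is convex, symmetric and compact in sup norm. Write $\|\omega\|=\sup_{\|z\|\le1}z^\top\omega$. By the minimax theorem,
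\[
U\le C\sup_{f\in\mathcal B,\,\|z\|\le1}\inf_\omega\Big[\hat Qf+\sum_i\omega_i\{z_i-f(X_i)\}\Big]\le C\Omega,
\]
where
\[
\Omega=\sup\Big\{\hat Q|f|:\ f\in\mathcal B,\ \sum_if(X_i)^2\le1\Big\}.
\]

We use the following observation twice. Suppose that a nonnegative symmetric statistic $T_s$ of $s$ independent identically distributed points cannot increase when points are added. Splitting the sample into $x$ blocks and applying Markov's inequality to each gives
\begin{equation}\label{e:boost}
\Pr\{T_s>e\,\E T_{\lfloor s/x\rfloor}\}\le e^{-x},\qquad x=1,\dots,s.
\end{equation}

\emph{Step 2: leverage.} Let $\mathcal V$ be the space of polynomials of degree less than $\beta$. For a dyadic cube $I$ containing $N_I$ source points, and for $x\in I$, put
\[
\ell_I(x)=\sup\Big\{v(x)^2:\ v\in\mathcal V,\ \sum_{X_i\in I}v(X_i)^2\le1\Big\}\in(0,\infty].
\]
Add $x$ to the sample. Then $\ell_I(x)/\{1+\ell_I(x)\}$ is the diagonal entry at $x$ of the least squares projection onto $\mathcal V$ for the points in $I$. The diagonal entries sum to at most $\dim\mathcal V$. Exchangeability for $x\sim P_X$, followed by $Q_X\le\tilde cP_X$, gives
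\begin{equation}\label{e:lev}
\E\int_I\frac{\ell_I}{1+\ell_I}\,dQ_X\lesssim\frac1n,\qquad\E\int_I\frac{N_I\ell_I}{1+\ell_I}\,dQ_X\lesssim P_X(I).
\end{equation}
Hence $q_I=Q_X\{x\in I:\ell_I(x)>1\}$ has mean at most $C/n$. Since $q_I\le1$ and $q_I$ cannot increase when points are added, \eqref{e:boost} gives $\E q_I^2\lesssim n^{-2}$.

\emph{Step 3: the mean of $\Omega$.} Choose $J\ge0$ so that $K=2^{Jd}\asymp n\wedge(nm)^{\rho/(2+\rho)}$. Cubes of level $j$ have side $2^{-j}$. Let $E_j$ be the set of $x$ for which $j$ is the largest level in $\{0,\dots,J\}$ whose cube $I\ni x$ has $\ell_I(x)\le1$. Points in no $E_j$ have mass at most $q_{[0,1]^d}$, and contribute at most $C/n$ to $\E\Omega$.

For $I$ of level $j<J$, the mass $Q_X(I\cap E_j)$ is at most the sum of $q_{I'}$ over the children $I'$ of $I$. Thus
\begin{equation}\label{e:Ej}
\E Q_X(E_j)\lesssim2^{jd}/n,\qquad\E\{Q_X(I\cap E_j)^2\}\lesssim n^{-2}\qquad(j<J).
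\end{equation}
Let $f$ be feasible for $\Omega$, and put $\|f\|_I^2=\sum_{X_i\in I}f(X_i)^2$. On a cube $I$ of level $j$, $f$ is within $C2^{-j\beta}$ of a Taylor polynomial in $\mathcal V$. So for $x\in I\cap E_j$,
\begin{equation}\label{e:point}
|f(x)|\le C2^{-j\beta}\big\{1+\sqrt{N_I\ell_I(x)}\big\}+\sqrt{\ell_I(x)}\,\|f\|_I .
\end{equation}
By Cauchy--Schwarz, \eqref{e:lev} and \eqref{e:Ej}, the first term contributes to $\E\Omega$ at most
\[
C\sum_{j\le J}2^{-j\beta}\{\E Q_X(E_j)\}^{1/2}\lesssim K^{-1/\rho}+n^{-1/2}\sum_{j<J}2^{j(d/2-\beta)}\lesssim K^{-1/\rho}+a_n.
\]

At each level $\sum_I\|f\|_I^2\le1$. Hence the second term of \eqref{e:point} contributes at most $(\sum_IB_I^2)^{1/2}$ at level $j$, where $B_I=\hat Q(1_{I\cap E_j}\sqrt{\ell_I})$. We have
\[
\E B_I^2\le\frac1m\E\int_{I\cap E_j}\ell_I\,dQ_X+\E\Big(\int_{I\cap E_j}\sqrt{\ell_I}\,dQ_X\Big)^2.
\]
The first summand is at most $C/(nm)$ by \eqref{e:lev}. For $j<J$, the second is at most $C/n^2$ by \eqref{e:Ej}. For $j=J$, it is at most $CQ_X(I)/n$ by Cauchy--Schwarz and \eqref{e:lev}. Summing over cubes and levels gives
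\[
\E\Omega\lesssim K^{-1/\rho}+a_n+\sqrt{K/(nm)}+\sqrt K/n\lesssim A^+ .
\]

\emph{Step 4: tails.} Let $\bar\Omega\le1$ be the conditional mean of $\Omega$ given the source sample. It cannot increase when source points are added. Replacing $n$ by $n/x$ multiplies the bound of Step 3 by at most $Cx$, so \eqref{e:boost} gives $\bar\Omega\preceq A^+$.

Given the source sample, $T=m\Omega$ is a supremum of sums of independent $[0,1]$-valued terms. It is therefore self-bounding, and $\Pr(T\ge\E T+t)\le\exp\{-t^2/(2\E T+2t/3)\}$ \cite[Theorem 6.12]{BLM}. Hence $\Omega\preceq A^++1/m$.
\end{proof}

\section{Proof of Theorem \ref{t:pi}}

Since $\|\hat\pi-\pi_Q\|\le2$, we may assume $\lambda m\ge1$. Let
\[
S(\pi)=\hat Q\{r/(\pi^\top r)\},\qquad T=\sup_{\pi\in\Pi}\|\hat S(\pi)-S(\pi)\|.
\]
The derivatives of $\Psi_\pi$ are bounded uniformly in $\pi$ and $\hat p$. Taylor's formula gives
\begin{align*}
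\hat S(\pi)-S(\pi)={}&\Big[\sum_{i\in I_2}\hat\omega_i\{W_\pi(\eta-\hat\eta)\}(X_i)-\hat Q\{W_\pi(\eta-\hat\eta)\}\Big]\\
&+\sum_{i\in I_2}\hat\omega_iW_\pi(X_i)\{e_{Y_i}-\eta(X_i)\}+O\big(\hat Q\|\eta-\hat\eta\|^2+\|\hat p-\pi_P\|\big).
\end{align*}
Theorem \ref{t:eta} and Bernstein's inequality give $\hat Q\|\eta-\hat\eta\|^j\preceq\gamma^j+1/m$ for $j=1,2$. In particular, $\Gamma(\eta)\preceq1$. The square bracket has norm at most $\sqrt k\,\Gamma(\eta)U$.

Condition on everything except the labels in $I_2$. The next sum is then centred and sub-Gaussian with scale $C\|\hat\omega\|$, and its increments have scale $C\|\hat\omega\|\|\pi-\pi'\|$. By Dudley's bound on the finite-dimensional set $\Pi$, its supremum is at most $\|\hat\omega\|Z'\le UZ'$ with $Z'\preceq1$. Also $\|\hat p-\pi_P\|\preceq n^{-1/2}$. Lemma \ref{l:U} and \eqref{e:A} now give
\begin{equation}\label{e:T}
T\preceq A^++1/m.
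\end{equation}

On $\{u:\one^\top u=0\}$, use the norm $\|u\|_Q^2=Q(u^\top r)^2\gtrsim\lambda\|u\|^2$. Put
\[
V=\sup_{\|u\|_Q=1}|u^\top S(\pi_Q)|,\qquad G=\sup_{\|u\|_Q=1}|\hat Q(u^\top r)^2-1|.
\]
If $\|u\|_Q=1$, then $|u^\top r|\lesssim\lambda^{-1/2}$, and $u^\top S(\pi_Q)$ is centred by \eqref{e:score}. Apply Bernstein's inequality to the coordinates in an orthonormal basis for $\|\cdot\|_Q$. As $\lambda m\ge1$, this gives $V\preceq m^{-1/2}$ and $G\preceq(\lambda m)^{-1/2}$.

Now take $u=\pi_Q-\hat\pi$. If $G>1/2$, then $\|u\|\le4G$. Otherwise \eqref{e:mono} and \eqref{e:vi} give
\[
c\|u\|_Q^2\le u^\top\{S(\hat\pi)-S(\pi_Q)\}\le T\|u\|+V\|u\|_Q.
\]
In both cases $\|u\|\lesssim G+V/\sqrt\lambda+T/\lambda$. The theorem follows from \eqref{e:T} and $(\lambda m)^{-1}\le(\lambda m)^{-1/2}$. \qed

\section{Proof of Theorem \ref{t:up}}

Let $\xi=\|\hat\pi-\pi_Q\|+\|\hat p-\pi_P\|$, so that $\xi\preceq\delta(A^+)$. Let $\zeta(x)=\|\hat\eta(x)-\eta(x)\|$. By Lemma \ref{l:id}, the pointwise regret $\max_l\eta_{Q,l}(x)-\eta_{Q,\hat f(x)}(x)$ is at most $C\{\xi\vee\zeta(x)\}$. When positive, it is at least $\Delta(x)$. Hence, for any $t>0$,
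\[
\mathcal E_Q(\hat f)\lesssim\xi\,Q_X(\Delta\le C\xi)+t\,Q_X(\Delta\le Ct)+Q\{\zeta1(\zeta>t)\}.
\]
By Theorem \ref{t:eta}, the last term is at most $CZt^{-1-\rho}/n$. Take $t=n^{-1/(2+\alpha+\rho)}$ and apply the margin condition to the middle term:
\begin{equation}\label{e:risk}
\mathcal E_Q(\hat f)\lesssim\xi\,Q_X(\Delta\le C\xi)+(1+Z)\psi_n .
\end{equation}
The first term is at most $C\xi^{1+\alpha}$. \qed

\section{Proof of Theorem \ref{t:low}}\label{s:low}

Put $b_2=e_1-e_2$, and $b_l=e_l-(e_1+e_2)/2$ for $3\le l\le k$. All distributions below are supported on the points of Lemma \ref{l:class}(ii), which supplies logits in $\cG$.

\subsection{The term $\psi_n$}

Take $P=Q$, $K=\lceil n^{\rho/(2+\alpha+\rho)}\rceil$ and $a=cK^{-1/\rho}$. Give each $x_j$ mass $a^\alpha/(2K)$, and divide the remaining mass equally among $z_1,\dots,z_k$. For $v\in\{\pm1\}^K$, set
\[
\eta(x_j)=(\one+av_jb_2)/k,\qquad\eta(z_l)=\one/(2k)+e_l/2 .
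\]
The points $z_l$ ensure $\lambda_*\gtrsim1$. Since $\Delta(x_j)\ge a/k$ and $\Delta(z_l)=1/2$, the margin condition holds.

Changing one sign changes the law of the data by Kullback--Leibler divergence at most $Cna^{2+\alpha}/K$, which is small if $c$ is small. It also switches the Bayes label at $x_j$, where an error costs at least $a^{1+\alpha}/(2kK)$. Assouad's lemma \cite[Theorem 2.12]{Ts} gives $\cR\gtrsim a^{1+\alpha}\asymp\psi_n$, for every $k\ge2$ and $\alpha\ge0$.

\subsection{Reduction to testing}\label{s:red}

We construct $P_X$ by normalizing a finite measure $\mu$, and set $\eta=r/k$. At each point, either $r=\one+gb_2$, or $r=\one+sb_l$ with $l\ge3$. In the second case we put $g=0$. We will always have $\int(r-\one)\,d\mu=0$. Then $\pi_P=\one/k$, and $r$ has its earlier meaning.

The support has two parts, called the frame and the core. Let $\Lambda=C\lambda\le1/16$. The \emph{frame} has $\mu$-mass $1/2$ and consists of:
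\begin{itemize}
\item two points with $r=\one\pm b_2/2$, each of mass $\Lambda$;
\item for each $l\ge3$, two points with $r=\one\pm b_l/2$, each of mass $1/(16k)$;
\item a decision point $z$, and a point with $r=2\cdot\one-r(z)$, each of mass $w$;
\item one point with $r=\one$, carrying the remaining mass.
\end{itemize}
For a small $\delta>0$, we use one of three configurations:
\[
\begin{array}{l|ccc}
&\tau_0&r(z)&w\\\hline
\text{I }(k\ge3)&1/8&\one+2b_3/25&\delta^\alpha/16\\
\text{II }(k=2)&1/8&\one-b_2/8&\delta^\alpha\wedge\Lambda\\
\text{III }(k=2)&0&\one&1/16
\end{array}
\]
Put $\kappa=2/k$. On the frame, let $Q_X=(1+\kappa\tau_1g)\mu$, where $\tau_1$ is close to $\tau_0$. This measure has mass $1/2$.

The \emph{core} carries the other half of $Q_X$. On it, $r=\one+gb_2$ with $|g|\le a$ for a small $a$. Write
\[
\vartheta=\int_{\rm core}g\,dQ_X.
\]

\emph{Separation.} If $\one^\top u=0$, the frame gives
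\[
Q(u^\top r)^2\gtrsim\Lambda(u^\top b_2)^2+\sum_{l\ge3}(u^\top b_l)^2\gtrsim\Lambda\|u\|^2.
\]
By \eqref{e:sep}, $\lambda_*\ge\lambda$ if the constant in $\Lambda$ is large enough.

\emph{GCS.} Let $\pi(\tau)=(\one+\tau b_2)/k$ for $|\tau|\le1/2$. Then $\pi(\tau)^\top r=1+\kappa\tau g$. The terms in $b_l$ with $l\ge3$ cancel in pairs, so
\[
Q\{r/(\pi(\tau)^\top r)\}=\one+(b_2-\kappa\tau\one)F(\tau),\qquad F(\tau)=Q\{g/(1+\kappa\tau g)\}.
\]
By Lemma \ref{l:id}, a root $\tau$ of $F$ defines a GCS pair with $\pi_Q=\pi(\tau)$. Separating the frame from the core,
\[
F(\tau)=\kappa(\tau_1-\tau)\int_{\rm frame}\frac{g^2}{1+\kappa\tau g}\,d\mu+\vartheta+R(\tau),\qquad|R(\tau)|\le a^2/2 .
\]
The integral is of order $\Lambda$ in all three configurations, uniformly in $\delta$. If $a=0$, the root is $\tau_1$. If $a^2\le|\vartheta|\le c\Lambda$, the intermediate value theorem gives a root with
\begin{equation}\label{e:root}
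\operatorname{sgn}(\tau-\tau_1)=\operatorname{sgn}\vartheta,\qquad|\tau-\tau_1|\asymp|\vartheta|/\Lambda .
\end{equation}

\emph{Margin.} The vector $\eta_Q$ is proportional to $((1+\tau)r_1,(1-\tau)r_2,r_3,\dots,r_k)$. Suppose $\delta\le|\tau-\tau_0|\le c$. At $z$, class 1 ties with one competitor when $\tau=\tau_0$: class 3 in configuration I, and class 2 otherwise. Hence $\Delta(z)\gtrsim\delta$, and the Bayes label at $z$ is 1 exactly when $\tau>\tau_0$.

In configurations I and II, substituting $\tau=1/8$ and $a=0$ shows that every other point has a unique largest coordinate. So $\Delta\gtrsim1$ away from $z$ when $a$ and $|\tau-\tau_0|$ are small. Since $Q_X(\{z\})\asymp w\le\delta^\alpha$, the margin condition holds for large $C_0$. In this proof, configuration III is used only when $\alpha=0$.

\emph{Testing.} Suppose that two priors, indexed by $\pm$, have the following properties:
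\begin{enumerate}
\item[(a)] with probability at least $0.9$, the pair belongs to $\cP(\lambda,\alpha)$ and $\delta\le\pm(\tau-\tau_0)\le c$;
\item[(b)] the two mixture laws of the data are within $1/2$ in total variation.
\end{enumerate}
The two error probabilities of any test then sum to at least $1/2$. So at some pair as in (a), the test errs with probability at least $0.15$. Apply this to the tests $1\{\tilde\pi_1>\pi_1(\tau_0)\}$ and $1\{\tilde f(z)=1\}$. We obtain
\begin{equation}\label{e:test}
\inf_{\tilde\pi}\sup\E\|\tilde\pi-\pi_Q\|\gtrsim\delta,\qquad\cR\gtrsim w\delta .
\end{equation}

\subsection{Four pairs of priors}\label{s:four}

We give one construction for each term of $\delta(A^-)$. In the last three, $\tau_1=\tau_0$ and $\delta$ is the lower bound supplied by \eqref{e:root}. In all four, the pairs used in (a) satisfy $dQ_X/dP_X\le4$.

\emph{1. $\delta\asymp1\wedge(\lambda m)^{-1/2}$.} The core is one point with $g=0$ and $\mu$-mass $1/2$. Take $\tau_1=\tau_0\pm\delta$. Both pairs have $h\equiv1$ and the same source law. The divergence between the target samples is at most $Cm\Lambda\delta^2$. Pinsker's inequality gives (b) for $\delta=c\{1\wedge(\Lambda m)^{-1/2}\}$.

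\emph{2. $\delta\asymp1\wedge(n^{-1/2}/\lambda)$.} The core has two points $x,x'$, each of $\mu$-mass $1/4$, and $Q_X(\{x\})=1/2$. Set $g(x)=-g(x')=\pm a$, with $a=c(n^{-1/2}\wedge\Lambda)$. Then $\vartheta=\pm a/2$, and the divergence is at most $Cna^2$.

\emph{3. $\delta\asymp1\wedge\{(nm)^{-1/(2+\rho)}/\lambda\}$.} Let $K=\lceil(nm)^{\rho/(2+\rho)}\rceil$ and $a=c(K^{-1/\rho}\wedge\Lambda)$. The core has $K$ cells $\{x_j,x_j'\}$, and each point has $\mu$-mass $1/(4K)$. Set $g(x_j)=-g(x'_j)=av_j$, with independent uniform signs $v_j$. Under prior $\pm$, $Q_X$ puts mass $1/(2K)$ on the point of each cell where $g=\pm a$. Thus $\vartheta=\pm a/2$.

Condition on the cell or frame point containing each observation. This information has the same law for all signs and both priors, and given it the cells are independent. A cell with no target observation has the same law under both priors. In any other cell, the occupied point is uniform under both priors, and given that point the two priors assign opposite values to $v_j$. Each source observation in such a cell contributes divergence at most $Ca^2$. At most $m$ cells contain target observations, so the total divergence is at most $Ca^2nm/K\le Cc^2$. This gives (b).

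\emph{4. $\delta\asymp1\wedge\{(n\log n)^{-1/\rho}/\lambda\}$.} Construction 2 covers bounded $n$, so let $n$ be large. Put $L=\lceil2\log n\rceil$ and $\mathcal I=[1,1+16L^2]$.

Suppose that a polynomial $B$ of degree less than $L$ is within $\epsilon$ of $1/p$ on $\mathcal I$. Markov's inequality for polynomials gives $|B'|\le2L^2\|B\|_\infty/|\mathcal I|\le(1+\epsilon)/8$. Since $B(1)-B(2)\ge1/2-2\epsilon$, we get $\epsilon\ge3/17>1/6$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma$ on $\mathcal I$ with $|\sigma|(\mathcal I)=1$ that annihilates these polynomials and satisfies $\int p^{-1}d\sigma\ge1/6$.

Define a law for $(p,v)\in\mathcal I\times\{\pm1\}$ as follows. Give $p$ the subprobability $p^{-1}|\sigma|(dp)$, with $v$ the sign of $\sigma$ at $p$. Put the remaining mass at $p=1$, with a uniform sign. Then
\begin{equation}\label{e:mom}
\E p\le2,\qquad\E v\ge1/6,\qquad\E(vp^j)=0\quad(1\le j\le L).
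\end{equation}

Let $K=1000nL$ and $a=c(K^{-1/\rho}\wedge\Lambda)$, and draw $K$ independent copies $(p_j,v_j)$. Give both $x_j$ and $x'_j$ the $\mu$-mass $p_j/(2K)$. Put $Q_X(\{x_j\})=1/(2K)$. Under prior $\pm$, set $g(x_j)=-g(x'_j)=\pm av_j$. The total mass of $\mu$ is at least $3/2$. By Chebyshev's inequality, with probability tending to one it is at most $3$ and $a/24\le\pm\vartheta\le a/2$. This gives (a).

The target sample has the same law under both priors. Replace the source sample by a labelled Poisson process with intensity $2n\mu$. With probability $1-O(1/n)$ it has at least $n$ points, and a random selection of $n$ of them is a sample from $P$. So it suffices to compare the Poisson experiments, in which the cells are independent.

Put $\nu=2n/K$. The count $N$ in a cell is Poisson with mean $\nu p$. Given $N$, the observations have a law $R_{\pm v}^{\otimes N}$ that does not involve $p$. We have
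\[
R_v^{\otimes N}-R_{-v}^{\otimes N}=v(R_+^{\otimes N}-R_-^{\otimes N}),
\]
which vanishes for $N=0$. Expanding the exponential and using \eqref{e:mom}, the total variation for one cell is at most
\[
\sum_{N\ge1}\Big|\E\Big\{ve^{-\nu p}\frac{(\nu p)^N}{N!}\Big\}\Big|\le\sum_{j>L}\frac{(34\nu L^2)^j}{j!}\le\sum_{j>L}(0.068e)^j\le e^{-L}.
\]
As $Ke^{-L}\to0$, (b) follows.

\medskip
The largest of the four values of $\delta$ is of order $\delta(A^-)$. The bound for $\pi_Q$ follows from \eqref{e:test} in configuration I or II. The bound for $\cR$ follows in configuration I if $k\ge3$, and in configuration III if $k=2$ and $\alpha=0$. \qed

\section{Proofs of Theorem \ref{t:bin} and Corollary \ref{c:main}}

\emph{Upper bound in Theorem \ref{t:bin}.} Put $s=\lambda_*\ge\lambda$ and $\Delta_0=|\pi_{Q,1}-\pi_{Q,2}|$, and define $t_0$ by $C_0t_0^\alpha=1/2$. Lemma \ref{l:id} gives $|\Delta-\Delta_0|\lesssim|r_1-r_2|$. By \eqref{e:sep},
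\[
Q_X(|\Delta-\Delta_0|>t_0/4)\le C_1s.
\]
If $C_1s<1/2$, then $Q_X(\Delta>t_0)\ge1/2$ forces $\Delta_0>3t_0/4$, so $Q_X(\Delta\le t_0/2)\le C_1s$. If $C_1s\ge1/2$, the same bound holds with $2C_1$. Thus $Q_X(\Delta\le t)\lesssim t^\alpha\wedge s$ for $t\le t_0/2$.

The estimator does not use $\lambda$, so Theorem \ref{t:pi} gives $\xi\preceq\delta_s:=(sm)^{-1/2}+A^+/s$. By \eqref{e:risk},
\[
\E\,\mathcal E_Q(\hat f)\lesssim\psi_n+\min\{\delta_s^{1+\alpha},s\delta_s\}+\Pr(\xi>c).
\]
The last probability is at most $C\exp\{-c\,\delta(A^+)^{-c}\}$, because $\xi\preceq\delta(A^+)$. The minimum is at most a constant times
\[
\min\{(sm)^{-(1+\alpha)/2},\sqrt{s/m}\}+\min\{(A^+/s)^{1+\alpha},A^+\}.
\]
The first term is largest at $s=m^{-\alpha/(2+\alpha)}$, where it equals $m^{-(1+\alpha)/(2+\alpha)}$. Together with $s\ge\lambda$, this bounds the sum by $\Phi(A^+)$.

\emph{Lower bounds in Theorem \ref{t:bin}.} The term $\psi_n$ was obtained in Section \ref{s:low}. For $\lambda'\in[\lambda,\lambda_0]$ we have $\cP(\lambda',\alpha)\subset\cP(\lambda,\alpha)$. Configuration II at separation $\lambda'$ therefore gives $\cR\gtrsim\delta(\delta^\alpha\wedge\lambda')$.

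In Construction 1, take $\lambda'=\lambda\vee cm^{-\alpha/(2+\alpha)}$, so that $\delta\asymp(\lambda'm)^{-1/2}$. In the best of Constructions 2--4, take $\lambda'=\lambda\vee c(A^-)^{\alpha/(1+\alpha)}$, so that $\delta\asymp A^-/\lambda'$. In both cases $\delta^\alpha\lesssim\lambda'$. The two values of $\delta^{1+\alpha}$ are, up to constants, the two terms of $\Phi(A^-)$.

If $\delta(A^-)=1$, one of the four constructions has $\delta\gtrsim1$. Use it in configuration III. For small $\lambda_0$ we have $a\le\delta/2$, so $\Delta=|\tau+g|/(1+\tau g)\gtrsim1$ at every support point. The margin condition then holds for large $C_0$, and \eqref{e:test} gives $\cR\gtrsim1$. \qed

\medskip
\emph{Corollary \ref{c:main}.} For (a), the upper bound follows from Theorem \ref{t:up}, since $A^+\lesssim\gamma$ and $\gamma^{1+\alpha}\le\psi_n$. Theorems \ref{t:low} and \ref{t:bin} give the lower bound.

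For (b), first suppose that $m\ge n$ or that the H\"older case holds. The definitions and \eqref{e:A} show that $A^+\lesssim A^-$ up to the stated factors. Now suppose $\rho\le2/3$, so that $\gamma^2H=n^{(\rho-2)/(\rho+2)}\le n^{-1/2}$. If $\lambda\le n^{-1/2}$, then $\delta(A^-)=1$. Otherwise $\gamma\sqrt{H/m}/\lambda\le(\lambda m)^{-1/2}$. In both cases $\delta(A^+)\lesssim\delta(A^-)$. \qed

\section{Proof of Theorem \ref{t:two}}

Take $d\ge2/\epsilon$, $\mathbf k=(d,1,1)$, $\tilde{\mathbf k}=(d,1)$ and $\theta=(d/\rho,1)$. This class has exponent $\rho$, with $i^\star=0$. Let
\[
N=\begin{cases}\lceil H\rceil,&\rho\le2,\\ \lceil H\rceil\vee m,&\rho>2,\end{cases}\qquad s=1\wedge\sqrt{N/m}.
\]
Since $m\le n$, we have $N\le n$ and $s\ge\sqrt{H/n}=\gamma$. Let $L$ be the smallest odd integer above $Cn^{\epsilon/2}$. Put $a'=N^{-1/\rho}/L$ and $a=c\{a'\wedge(\Lambda/s)\}$.

We use the reduction of Section \ref{s:red}, with $\tau_1=\tau_0$ and a new core. Take $N$ disjoint cubes of side $\asymp N^{-1/d}$, at a fixed distance from the frame, each with rescaled coordinates $y\in[-1,2]^d$. The core consists of the points $y=t/L$, $t\in\{0,\dots,L-1\}^d$, in every cube. On it, $\mu$ is uniform with total mass $1/2$.

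Draw independent uniform $v_j\in\{0,\dots,L-1\}^d\setminus\{0\}$, and let $\varphi(y)=\cos(2\pi v_j^\top y)$ in cube $j$. On the core, set
\[
g=a\varphi,\qquad Q_X=(1\pm s\varphi)\mu .
\]
As $L$ is odd, $\varphi$ has mean zero and mean square $1/2$ on each grid. Hence $\vartheta=\pm as/4$. Since $a\le c\gamma\le s/4$, the conditions for \eqref{e:root} hold.

\emph{Membership in $\cG$.} In cube $j$, let $g_0=a'(v_j^\top y)\chi(y)$, where $\chi$ is a smooth cutoff supported in $(-1,2)^d$ and equal to one on $[0,1]^d$. The H\"older norm of this function is at most $Ca'LN^{1/\rho}=C$. Add fixed bumps so that $g_0$ takes the values $C+1,C+2,\dots$ at the frame points. For the $l$th logit, define the outer function on $[-C,C]$ as $\log(r_l/r_k)$ evaluated at $r=\one+a\cos(2\pi u/a')b_2$. Extend it piecewise linearly through the values required on the frame. Its Lipschitz norm is bounded because $a\le a'$.

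\emph{Indistinguishability.} Compare each mixture with the law of the data obtained by setting $\varphi=0$. For two independent draws $\varphi,\varphi'$, let $R_j$ be the average of $\varphi\varphi'$ on grid $j$, and let $R=N^{-1}\sum_jR_j$. Then $R_j=1/2$ if $v_j\equiv\pm v'_j\pmod L$, and $R_j=0$ otherwise. Since $na^2\le N$ and $ms^2\le N$,
\[
1+\chi^2=\E\big\{(1+a^2R/k)^n(1+s^2R/2)^m\big\}\le\E e^{NR}\le\Big(1+\frac4{L^d-1}\Big)^N.
\]
We have $L^d\ge Cn\ge CN$, so this is close to one for large $C$. Both mixtures are then within $1/4$ of the same law in total variation.

Thus \eqref{e:test} holds with $\delta\asymp1\wedge(a's/\lambda)$, where
\[
a's\asymp n^{-\epsilon/2}\gamma\min\{1,(H/m)^{1/(2\vee\rho)}\}.
\]
Combine this with Theorem \ref{t:low}, and absorb the logarithms in the remaining factor $n^{-\epsilon/2}$. \qed

\end{document}
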